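\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RSK}{{\sf RSK}}
\newcommand{\SSYT}{{\sf SSYT}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}

\begin{document}
\pagestyle{plain}
\title{The determinant and eigenvalues of the RSK operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Robinson--Schensted--Knuth correspondence defines a linear operator on polynomial functions of an $m\times n$ matrix. We compute its determinant on every weight space, and give a closed formula for the determinant in each degree $d$. This yields the exact period in $m$ and $n$. For $d\geq1$, the determinant is identically $1$ precisely when $d\in\{1,5,13,29,61\}$. We also determine when the characteristic polynomial is solvable by radicals, and which blocks are diagonalizable over $\QQ$. These results sharpen the main theorem of Stelzer and Yong.
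\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $R_{m,n}=\CC[z_{ij}:1\leq i\leq m,\ 1\leq j\leq n]$. The Robinson--Schensted--Knuth correspondence matches the exponent matrix of a monomial $z^\alpha$ with a pair $(P,Q)$ of semistandard tableaux of equal shape. Such pairs index a second basis of $R_{m,n}$, the standard bitableaux $[P|Q]$ of Doubilet--Rota--Stein \cite{DRS}. Thus $z^\alpha\mapsto[P|Q]$ defines an invertible operator $\RSK$. Bruns--Conca--Raicu--Varbaro asked about its spectrum \cite[Question~4.2.8]{BCRV}, and Stelzer--Yong \cite{SY} began its systematic study.

Write $\RSK_{m,n,d}$ for the restriction to degree $d$. It is a direct sum of blocks $\RSK_{\sigma,\pi}$, which act on the span $R_{\sigma,\pi}$ of the $z^\alpha$ with row sums $\sigma$ and column sums $\pi$. The main result of Stelzer--Yong \cite[Theorem~1.1]{SY} has four parts:
\begin{itemize}
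\item a criterion for $\RSK_{m,n,d}$ to be diagonalizable over $\CC$;
\item its characteristic polynomial is not solvable by radicals if $m,n\geq3$ and $d\geq4$;
\item its determinant, always $\pm1$, has period $2^r$ in $m$ and $n$ if $2^r>d$;
\item its trace is a polynomial in $m$ and $n$.
\end{itemize}
They evaluate the determinant when $d\leq3$, when $m=n=2$, and in some further special cases.

We put the second and third parts in their sharp form, and we settle diagonalizability over $\QQ$ block by block. Let $K_{\lambda\sigma}$ be the Kostka numbers, and set
\[b(\lambda)=\sum_i(i-1)\lambda_i,\qquad \mathcal S=\{1,5,13,29,61\}.\]
Reduced and triangular weight pairs are recalled in Section~\ref{subsec:weights}.

\begin{theorem}\label{thm:main}\leavevmode
\begin{itemize}
\item[(I)] (Theorem~\ref{thm:block}) For every weight pair $(\sigma,\pi)$,
\[\det\RSK_{\sigma,\pi}=(-1)^{\sum_\lambda b(\lambda)K_{\lambda\sigma}K_{\lambda\pi}}.\]
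\item[(II)] (Theorem~\ref{thm:period}) Let $d\geq1$, and let $q$ be the largest power of $2$ with $q\leq d$. Then $\det\RSK_{m,n,d}=1$ for all $m,n$ if and only if $d\in\mathcal S$. For $d\notin\mathcal S$, the least period of $\det\RSK_{m,n,d}$ in $m$, and in $n$, is $q$ if $d>3$ and $d-q\in\mathcal S$. It is $2q$ otherwise.
\item[(III)] (Theorem~\ref{thm:radicals}) Let $2\leq m\leq n$. The characteristic polynomial of $\RSK_{m,n,d}$ is solvable by radicals if and only if $d\leq3$, or $m=2$ and one of the following holds:
\[n=2;\qquad n=3,\ d\leq8;\qquad n=4,\ d\leq5;\qquad d=4.\]
\item[(IV)] (Theorem~\ref{thm:rational}) For a nonzero reduced pair, $\RSK_{\sigma,\pi}$ is diagonalizable over $\QQ$ if and only if $(\sigma,\pi)$ is triangular.
\end{itemize}
\end{theorem}

\subsection{A closed formula}
Part (II) is a consequence of an explicit formula. Let $a_0,a_1,\ldots$ be the binary digits of $a\in\ZZ$, taken $2$-adically if $a<0$, and put $a_{-1}=0$. Define the polynomial
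\[\Gamma(a)=\sum_{k\geq0}(a_k+a_{k-1})u^{2^k}\in\FF_2[u].\]
For $m,n\in\ZZ$, define $Y(m,n)=Y(n,m)\in\FF_2[u]$ by Table~\ref{table:Y}.

\begin{table}[h]
\[\begin{array}{|c|l|}
\hline
(m,n)\bmod4 & Y(m,n)\\ \hline
(0,0),\ (0,1),\ (0,3),\ (1,1) & 0\\
(3,3) & u^2\\
(3,1) & \Gamma(m)+\Gamma(n)+\Gamma(m-n)\\
(2,1),\ (2,3) & \Gamma(n)+\Gamma(1)\\
(2,2) & \Gamma(m)+\Gamma(n)+u^2\\
(2,0) & \Gamma(m)+\Gamma(m-n)\\ \hline
\end{array}\]
\caption{The polynomials $Y(m,n)$}\label{table:Y}
\end{table}

\begin{theorem}\label{thm:closed}
Let $m,n,d\in\NN$, and let $\varepsilon_k$ be the coefficient of $u^{2^k}$ in $Y(m,n)$. Then $\det\RSK_{m,n,d}=(-1)^{E(m,n,d)}$, where
\[E(m,n,d)=\sum_{2^k\leq d}\varepsilon_k\binom{mn+d-1}{d-2^k}\in\FF_2.\]
\end{theorem}

\begin{example}
For square matrices and $d\geq 2$, the theorem reads
\[\det\RSK_{m,m,d}=(-1)^{\binom m2\binom{m^2+d-1}{d-2}}.\]
When $m=3$ and $d=2,\ldots,7$ this gives $-1,-1,1,1,-1,-1$, in agreement with the table in \cite[Section~7]{SY}.
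\end{example}

\subsection{Related work and open cases}
The only other paper on this operator that we know of is by Phan--Xia \cite{PX}. They prove the conjecture of \cite{SY} that almost all diagonal entries of $\RSK_{1^d,1^d}$ vanish.

Theorem~\ref{thm:main}(I) is motivated by the known links between RSK, bitableaux and canonical bases \cite{DJM,LT,Brundan,GL}. Our proof does not use that theory. It relies on Fomin's local rule \cite{Fomin} and on highest weight vectors of the kind found in Pieri algebras \cite{HKL}. The use of cores to study parity, as in Section~\ref{sec:det}, goes back to Macdonald \cite{Mac}; see \cite{APS} for determinants of symmetric group representations.

We do not improve the trace part of \cite[Theorem~1.1]{SY}, and we do not classify the blocks that are diagonalizable over $\CC$. Stelzer--Yong conjecture that every non-triangular reduced block has an irrational eigenvalue \cite[Conjecture~5.8]{SY}. We prove this when $\ell(\sigma)=2$ and for a range of other weights (Proposition~\ref{prop:irrational}), but not in general.

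\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions and lists the results quoted from \cite{SY}. In Section~\ref{sec:block} we find the determinant of a block. Section~\ref{sec:det} proves Theorem~\ref{thm:closed}, and Section~\ref{sec:period} derives the least period from it. Sections~\ref{sec:eigen} and~\ref{sec:diag} treat solvability by radicals and diagonalizability over $\QQ$. They do not depend on Sections~\ref{sec:block}--\ref{sec:period}.

\section{Preliminaries}\label{sec:prelim}

\subsection{RSK and bitableaux}
We use the conventions of \cite{SY}. Let $\SSYT(\lambda,m)$ be the set of semistandard tableaux of shape $\lambda$ with entries in $[m]=\{1,\ldots,m\}$, and let $\lambda'$ be the conjugate of $\lambda$. For $a\in\NN^m$, write $S\leftarrow a$ for the result of row inserting the word $1^{a_1}2^{a_2}\cdots m^{a_m}$ into $S$.

The tableau $P$ of a matrix $\alpha$ is obtained by inserting the columns of $\alpha$ from left to right. The tableau $Q$ has $j$'s in the boxes created by column $j$. The bitableau $[P|Q]$ is a product of minors of $[z_{ij}]$, one for each $c$. The $c$-th minor takes its rows from column $c$ of $P$ and its columns from column $c$ of $Q$.

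\begin{lemma}[Local rule \cite{Fomin}]\label{lemma:local}
Let $S\in\SSYT(\nu,m)$, and let $P=S\leftarrow a$ have shape $\lambda$. Let $\bar S$, $\bar P$, $\bar a$ be obtained by deleting the letter $m$. Then $\bar P=\bar S\leftarrow\bar a$. If $\bar S$ and $\bar P$ have shapes $\kappa$ and $\mu$, then
\[\lambda_k=\max\{\mu_k,\nu_k\}+\delta_k,\quad\text{where }\delta_1=a_m\text{ and }\delta_{k+1}=\min\{\mu_k,\nu_k\}-\kappa_k.\]
\end{lemma}

Here $\delta_{k+1}$ counts the $m$'s bumped out of row $k$.

\subsection{Weight spaces}\label{subsec:weights}
A \emph{weight pair} of degree $d$ is a pair of nonnegative integer vectors $(\sigma,\pi)$, each with sum $d$. Let $\ell(\sigma)$ be the length of $\sigma$, and let $p_{\sigma,\pi}$ be the characteristic polynomial of $\RSK_{\sigma,\pi}$. The pair is \emph{reduced} if $\sigma_i+\pi_j\leq d$ for all $i,j$. We take nonzero reduced pairs to have positive entries and $\ell(\sigma)\leq\ell(\pi)$. Such a pair is \emph{triangular} if $\ell(\sigma)=2$ and $\sigma_1=\pi_1$.

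\begin{proposition}[Stelzer--Yong \cite{SY}]\label{prop:SY}\leavevmode
\begin{itemize}
\item[(I)] (Lemma~3.1) Deleting zero entries, or exchanging $\sigma$ and $\pi$, gives a similar block.
\item[(II)] (Theorem~1.5) If $\sigma_i+\pi_j>d$, then division by $z_{ij}$ identifies $\RSK_{\sigma,\pi}$ with $\RSK_{\sigma-\vec e_i,\pi-\vec e_j}$.
\item[(III)] (Proposition~5.3) The only possible rational eigenvalues of a block are $\pm1$.
\item[(IV)] (Proposition~4.3, Lemma~5.2) For $k\geq2$, $p_{(k-1,1),1^k}=t^k-1$.
\item[(V)] (Proof of Proposition~6.1) A triangular block squares to the identity.
\item[(VI)] (Theorem~5.10) If $m,n\geq3$ and $d\geq4$, the characteristic polynomial of $\RSK_{m,n,d}$ is not solvable by radicals.
\end{itemize}
\end{proposition}

By (I) and (II), every block is similar to the block of a reduced pair.

\section{The determinant of a block}\label{sec:block}

\begin{theorem}\label{thm:block}
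For every weight pair, $\det\RSK_{\sigma,\pi}=(-1)^{\sum_\lambda b(\lambda)K_{\lambda\sigma}K_{\lambda\pi}}$.
\end{theorem}

The spaces in this section are multigraded with finite-dimensional pieces, and our bases are homogeneous. Two bases with a common index set are \emph{equivalent} if corresponding vectors have equal multidegree and the transition matrix has determinant $1$ in each multidegree. We will show that the monomials $z^\alpha$ are equivalent to the signed bitableaux $(-1)^{b(\lambda)}[P|Q]$, where $\lambda$ is the shape of $P$.

\subsection{Adapted bases}
Let $\Lambda_\mu$ be the tableau of shape $\mu$ whose $i$th row consists of $i$'s. The polynomials $v_T=[T|\Lambda_\mu]$, for $T\in\SSYT(\mu,k)$, are a basis of an irreducible $GL_k$-module $V_\mu^k$ with highest weight vector $v_{\Lambda_\mu}$. This module contains every product of minors of a $k$-row matrix with column sets $[\mu_1'],[\mu_2'],\ldots$; see \cite[Chapter~8]{Fulton}.

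Let $F_\mu=\bigotimes_c\bigwedge^{\mu_c'}\CC^k$, and let $\omega_T\in F_\mu$ be the basis vector given by the columns of $T$. There is an equivariant surjection $F_\mu\to V_\mu^k$ with $\omega_T\mapsto v_T$. The constituents of its kernel are strictly below $\mu$ in dominance order.

Let $U=\bigoplus_\gamma U_\gamma$ be a sum of finite-dimensional polynomial $GL_k$-modules, multigraded by $\gamma$ and by weight. For a highest weight vector $w\in U$ of weight $\mu$, let $w\langle T\rangle$ be the image of $v_T$ under the equivariant map $V_\mu^k\to U$ sending $v_{\Lambda_\mu}$ to $w$.

\begin{definition}
A basis $\{w_{i,T}:i\in I,\ T\in\SSYT(\mu(i),k)\}$ of $U$ is \emph{adapted} if for each $i$ some equivariant map from $F_{\mu(i)}$ to some $U_\gamma$ sends every $\omega_T$ to $w_{i,T}$. Its \emph{heads} are the vectors $w_i=w_{i,\Lambda_{\mu(i)}}$.
\end{definition}

\begin{lemma}\label{lemma:adapted}\leavevmode
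\begin{itemize}
\item[(I)] The heads of weight $\mu$ are a basis of the highest weight vectors of weight $\mu$, and $\{w_{i,T}\}$ is equivalent to $\{w_i\langle T\rangle\}$.
\item[(II)] Two adapted bases with equivalent heads are equivalent.
\end{itemize}
\end{lemma}
\begin{proof}
(I): We may assume $U=U_\gamma$. The character of $U$ is $\sum_i s_{\mu(i)}$, so the multiplicity of $V_\mu^k$ is the number of $i$ with $\mu(i)=\mu$. The difference $w_{i,T}-w_i\langle T\rangle$ lies in isotypic components strictly below $\mu(i)$. Refine dominance to a total order. By counting dimensions, the $w_{i,T}$ with $\mu(i)\leq\mu$ are a basis of the sum of the components that are $\leq\mu$. Hence the $w_i\langle T\rangle$ with $\mu(i)=\mu$ are a basis of the $\mu$-component, and the transition matrix is unitriangular.

(II): Replace both bases as in (I). In each multidegree, the transition matrix is then a direct sum of transition matrices between heads.
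\end{proof}

\subsection{Inserting one column}
Fix $\nu$ with at most $m$ rows and fewer than $n$ rows, and write $x_i=z_{in}$. Let
\[W_\nu^m=V_\nu^m\otimes\CC[x_1,\ldots,x_m]\subseteq R_{m,n},\]
multigraded by row sums. For a horizontal strip $\lambda/\nu$, let $\Lambda_{\lambda/\nu}$ be $\Lambda_\nu$ with the strip filled by the last letter. That letter is $m$ on the left side of a bitableau and $n$ on the right side.

\begin{proposition}\label{prop:pieri}
For $S\in\SSYT(\nu,m)$ and $a\in\NN^m$, let $\lambda$ be the shape of $S\leftarrow a$. Then
\[\{v_Sx^a\}\quad\text{and}\quad\{(-1)^{b(\lambda)-b(\nu)}[S\leftarrow a\,|\,\Lambda_{\lambda/\nu}]\}\]
are equivalent bases of $W_\nu^m$.
\end{proposition}
\begin{proof}
Expanding minors along column $n$ shows that the second family lies in $W_\nu^m$. The map $(S,a)\mapsto S\leftarrow a$ is a weight-preserving bijection onto the tableaux whose shape exceeds $\nu$ by a horizontal strip. Since standard bitableaux are independent, the second family is a basis.

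We induct on $m$, the case $m=0$ being trivial. Let $GL_{m-1}$ act on the first $m-1$ rows, and use the notation of Lemma~\ref{lemma:local}. The basis $\{v_S\}$ of $V_\nu^m$ is adapted, with heads $y_\kappa=v_{\Lambda_{\nu/\kappa}}$. By Lemma~\ref{lemma:adapted}(I), $\{v_Sx^a\}$ is equivalent to $\{y_\kappa\langle\bar S\rangle x^a\}$.

For fixed $\kappa$ and $a_m$, there is an equivariant injection
\[\iota:W_\kappa^{m-1}\to W_\nu^m,\qquad v_{\bar S}x^{\bar a}\mapsto y_\kappa\langle\bar S\rangle x^{\bar a}x_m^{a_m}.\]
So by induction, $\{v_Sx^a\}$ is equivalent to $\{(-1)^{b(\mu)-b(\kappa)}\iota[\bar P|\Lambda_{\mu/\kappa}]\}$. This basis is adapted, and so is the second basis in the statement. Their heads are
\[(-1)^{b(\mu)-b(\kappa)}G\quad\text{and}\quad(-1)^{b(\lambda)-b(\nu)}H,\]
where $G=\iota[\Lambda_\mu|\Lambda_{\mu/\kappa}]$ and $H=[\Lambda_{\lambda/\mu}|\Lambda_{\lambda/\nu}]$. The indices $(\kappa,a_m)$ and $\lambda$ correspond by the local rule. By Lemma~\ref{lemma:adapted}(II), it suffices to show that the heads are equivalent.

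Order the monomials in $x$ by preferring the smaller exponent of $x_m$, then of $x_1$, then of $x_2$, and so on. Leading terms are then multiplicative. Four kinds of minors occur, and Laplace expansion gives their leading terms:
\[\begin{array}{c|c|c|l}
&\text{rows}&\text{columns}&\text{leading term}\\ \hline
A_k&[k]&[k]&A_k\\
B_k&[k-1]\cup\{m\}&[k]&B_k\\
C_k&[k]&[k-1]\cup\{n\}&A_{k-1}x_k\\
D_k&[k-1]\cup\{m\}&[k-1]\cup\{n\}&x_m\text{ if }k=1,\ \ -B_{k-1}x_{k-1}\text{ if }k\geq2.
\end{array}\]
The leading term of $[\Lambda_\mu|\Lambda_{\mu/\kappa}]$ is $v_{\Lambda_\kappa}x^{\mu-\kappa}$. Hence that of $G$ is $y_\kappa x^{\mu-\kappa}x_m^{a_m}$.

In $H$, the minor $C_k$ occurs $\max\{\mu_k-\nu_k,0\}$ times and $D_k$ occurs $\delta_k$ times. So the leading monomial of $H$ is also $x^{\mu-\kappa}x_m^{a_m}$. Its coefficient is $(-1)^{\delta_2+\delta_3+\cdots}$ times a product of $A$'s and $B$'s of sizes $\nu_1',\nu_2',\ldots$. That product is one of the $y$'s, and comparing weights shows that it is $y_\kappa$.

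The local rule gives $\lambda_k-\mu_k-\nu_k+\kappa_k=\delta_k-\delta_{k+1}$. Multiplying by $k-1$ and summing,
\[\delta_2+\delta_3+\cdots=b(\lambda)-b(\mu)-b(\nu)+b(\kappa).\]
Thus corresponding signed heads have the same leading term. For fixed $\mu$, distinct $G$'s have distinct leading monomials. Both families of heads are bases of the same space, so the transition matrix between them is unitriangular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We show by induction on $n$ that $\{z^\alpha\}$ and $\{(-1)^{b(\lambda)}[P|Q]\}$ are equivalent, for the grading by row and column sums. The case $n=0$ is trivial.

Let $a$ be the last column of $\alpha$. Let the other columns correspond to $(S,\bar Q)$, of shape $\nu$. Then $P=S\leftarrow a$, and $\bar Q$ is $Q$ with its $n$'s deleted. By induction, $\{z^\alpha\}$ is equivalent to $\{(-1)^{b(\nu)}[S|\bar Q]x^a\}$.

Let $GL_{n-1}$ act on the first $n-1$ columns. The last basis is adapted, with heads $(-1)^{b(\nu)}v_Sx^a$. The signed bitableaux are adapted too, with heads $(-1)^{b(\lambda)}[P|\Lambda_{\lambda/\nu}]$. Proposition~\ref{prop:pieri} and Lemma~\ref{lemma:adapted}(II) finish the induction. Finally, $R_{\sigma,\pi}$ contains $K_{\lambda\sigma}K_{\lambda\pi}$ standard bitableaux of shape $\lambda$.
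\end{proof}

\begin{example}
For $\sigma=\pi=(3,2,1)$, the shapes $51,42,411,33,321$ contribute $4+8+3+3+4=22$. So the determinant is $1$, as computed in \cite[Section~9]{SY}.
\end{example}

\section{Determinant}\label{sec:det}

For $a\in\ZZ$, let $s_\lambda(a)\in\ZZ$ and $h_k(a)\in\ZZ$ be the values of $s_\lambda$ and $h_k$ when every power sum is set to $a$. Thus $h_k(a)=[y^k](1-y)^{-a}$, and $s_\lambda(a)=|\SSYT(\lambda,a)|$ for $a\geq0$. The Cauchy identity gives
\[\sum_\lambda s_\lambda(m)s_\lambda(n)t^{|\lambda|}=(1-t)^{-mn}.\]
For $m,n\in\ZZ$, define
\[X(m,n)=(1+t)^{mn}\sum_\lambda b(\lambda)s_\lambda(m)s_\lambda(n)t^{|\lambda|}\in\FF_2[[t]],\qquad u=\frac t{1+t}.\]
By Theorem~\ref{thm:block}, $\det\RSK_{m,n,d}$ is $-1$ raised to the coefficient of $t^d$ in $(1+t)^{-mn}X(m,n)$. Also $[t^d](1+t)^{-mn}u^j=\binom{mn+d-1}{d-j}$ in $\FF_2$. So Theorem~\ref{thm:closed} asserts that $X=Y$.

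We find two functional equations that determine $X$. Let $\chi(a)$ be $1$ if $a\equiv2\pmod4$, and $0$ otherwise.

\begin{lemma}\label{lemma:negate}
$X(-m,-n)=X(m,n)+\frac12mn(m+n)u^2$.
\end{lemma}
\begin{proof}
We have $s_\lambda(-a)=(-1)^{|\lambda|}s_{\lambda'}(a)$, so negation replaces $b(\lambda)$ by $b(\lambda')$. The difference $b(\lambda')-b(\lambda)$ is the eigenvalue on $s_\lambda$ of the cut-and-join operator \cite{Goulden}
\[\frac12\sum_{i,j\geq1}\left(ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}+(i+j)\,p_ip_j\frac{\partial}{\partial p_{i+j}}\right),\]
where the $p_i$ are power sums. Apply this operator to $\sum_\lambda s_\lambda\, s_\lambda(n)t^{|\lambda|}=\exp(n\sum_kp_kt^k/k)$, and then set every $p_k=m$. The result is $\frac12(mn^2+m^2n)\,t^2(1-t)^{-mn-2}$.
\end{proof}

\begin{lemma}\label{lemma:shift}
Let $q\geq2$ be a power of $2$, and let $0\leq m,n\leq q$. Put $e=\max\{n-m,0\}$. Then
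\begin{align*}
X(m+q,n)&=X(m,n)+\chi(n)(u^q+u^{2q})+\chi(e)u^{2q},\\
X(m-q,n)&=X(m,n)+\chi(n)u^q+\chi(e)u^{2q}.
\end{align*}
\end{lemma}
\begin{proof}
We compute $X(m+qM,n)$ for $M\in\ZZ$, working modulo $2$. Only $\lambda$ with at most $n$ rows contribute. Encode $\lambda$ by the set $\{l_1,\ldots,l_n\}=\{\lambda_i+n-i\}$, and write $l_i=r_i+qk_i$ with $0\leq r_i<q$.

\emph{Step 1: the summands factor.} Column operations on the Jacobi--Trudi determinant give
\[s_\lambda(a)=\pm\det\big([y^{l_i}](1-y)^{j-a}\big)_{1\leq i\leq n,\ 0\leq j<n}.\]
Take $a=m+qM$ and use $(1+y)^q=1+y^q$. The $(i,j)$ entry becomes
\[[y^{r_i}](1+y)^{j-m}\cdot\begin{cases}h_{k_i}(M+1)&\text{if }j<m,\\h_{k_i}(M)&\text{if }j\geq m.\end{cases}\]
The case $m=n$, $M=0$ shows that $s_\lambda(n)$ is even unless the $r_i$ are distinct. Assume they are, and renumber so that $r_1>\cdots>r_n$. Define a partition $\mu$ by $r_i=\mu_i+n-i$. Then $s_\lambda(n)\equiv s_\mu(n)$.

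For general $m$, the $e$ columns with $j\geq m$ vanish in all rows with $r_i\geq e$. So the determinant vanishes unless the last $e$ residues are $e-1,\ldots,0$, that is, unless $\mu$ has at most $n-e$ rows. In that case the matrix is block triangular. Hence in all cases
\[s_\lambda(m+qM)\equiv s_\mu(m)\prod_ih_{k_i}(M_i),\qquad M_i=\begin{cases}M+1&\text{if }i\leq n-e,\\M&\text{if }i>n-e.\end{cases}\]
Here $\mu$ ranges over the partitions in an $n\times(q-n)$ rectangle, the $k_i\in\NN$ are arbitrary, and $|\lambda|=|\mu|+q\sum_ik_i$. Since $b(\lambda)=\sum_{i<j}\min\{l_i,l_j\}-\binom n3$ and $q$ is even,
\[b(\lambda)\equiv b(\mu)+\sum_{i<j,\ k_i<k_j}(r_i-r_j).\]

\emph{Step 2: summation.} Put $\tau=t^q$ and $Z=\sum_\mu s_\mu(m)s_\mu(n)t^{|\mu|}$. For a function $f$ of $\mu$, write
\[\langle f\rangle=Z^{-1}\sum_\mu f(\mu)s_\mu(m)s_\mu(n)t^{|\mu|}.\]
Step 1 and the Cauchy identity give $(1+t)^{-(m+qM)n}=Z\prod_i(1+\tau)^{-M_i}$. Therefore
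\begin{equation}\label{eqn:pairs}
X(m+qM,n)=\langle b\rangle+\sum_{i<j}\langle r_i-r_j\rangle\,\theta(M_i,M_j),
\end{equation}
where
\[\theta(A,B)=(1+\tau)^{A+B}\sum_{k<k'}h_k(A)h_{k'}(B)\tau^{k+k'}.\]
We also have $Z=(1+t)^{-mn}(1+\tau)^{n-e}$. Its logarithmic derivative gives $\langle|\mu|\rangle=mn\,u$.

For an interval $I$ of $c$ indices,
\[\sum_{i<j\text{ in }I}(r_i-r_j)\equiv(c-1)\sum_{i\in I}\mu_i+\binom{c+1}3,\qquad\binom{c+1}3\equiv\chi(c).\]
If $I$ consists of the last $e$ indices, then $\sum_I\mu_i=0$. If $I=[n]$ or $I=[n-e]$, then $\sum_I\mu_i=|\mu|$ and $c\in\{m,n\}$, so $(c-1)mn$ is even. In all three cases the average of the sum is $\chi(c)$. Thus \eqref{eqn:pairs} becomes
\begin{multline*}
X(m+qM,n)=\langle b\rangle+\chi(n-e)\,\theta(M+1,M+1)+\chi(e)\,\theta(M,M)\\
+\big(\chi(n)+\chi(n-e)+\chi(e)\big)\,\theta(M+1,M).
\end{multline*}
For $A=-1,0,1,2$, the number $h_k(A)$ is odd exactly when $k\leq1$, when $k=0$, always, and when $k$ is even, respectively. Summing geometric series,
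\begin{gather*}
\theta(0,0)=\theta(1,0)=0,\qquad\theta(1,1)=\theta(0,-1)=u^q,\\
\theta(2,2)=u^{2q},\qquad\theta(2,1)=\theta(-1,-1)=u^q+u^{2q}.
\end{gather*}
Comparing $M=\pm1$ with $M=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $q$ be a power of $2$. The definition of $\Gamma$ gives
\begin{gather}
\Gamma(a+qM)=\Gamma(a)+\Gamma(qM)\quad\text{for }0\leq a<q,\label{eqn:G1}\\
\Gamma(q)=u^q+u^{2q},\qquad\Gamma(-q)=u^q,\label{eqn:G2}\\
\Gamma(a)+\Gamma(-a)=\begin{cases}u^2&\text{if $a$ is odd},\\u^4&\text{if }a\equiv2\pmod4.\end{cases}\label{eqn:G3}
\end{gather}
Using \eqref{eqn:G3} in each line of Table~\ref{table:Y}, we see that $Y$ satisfies the identity of Lemma~\ref{lemma:negate}. We also see that
\begin{multline}\label{eqn:uniform}
Y(m,n)=\chi(n)\Gamma(m)+\chi(m)\Gamma(n)\\+\chi(m-n)\big(\Gamma(m)+\Gamma(n)+\Gamma(m-n)\big)+c(m,n),
\end{multline}
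where $c(m,n)$ depends only on $m$ and $n$ modulo $4$.

Now let $q\geq4$, $0\leq m<q$ and $0\leq n\leq q$, and replace $m$ by $m+qM$ with $M=\pm1$. By \eqref{eqn:G1}, $\Gamma(m)$ changes by $\Gamma(qM)$. If $m\geq n$, so does $\Gamma(m-n)$. If $m<n$, then $\Gamma(m-n)$ changes by $\Gamma(qM-q)+\Gamma(-q)$, which equals $\Gamma(qM)+u^{2q}$ by \eqref{eqn:G2}. So by \eqref{eqn:uniform}, $Y$ satisfies both identities of Lemma~\ref{lemma:shift} in this range.

The difference $\Delta=X-Y$ is therefore symmetric and invariant under negation, and $\Delta(m\pm q,n)=\Delta(m,n)$ in the range above. For $q\geq 4$ and $0<m,n<q$, it follows that
\begin{equation}\label{eqn:reflect}
\Delta(m,n)=\Delta(m-q,n)=\Delta(-n,q-m)=\Delta(q-n,q-m).
\end{equation}

We prove $\Delta(m,n)=0$ for $m\geq n\geq0$ by induction on $m+n$. If $n\leq1$, then $X=Y=0$. Lemma~\ref{lemma:shift} with $q=2$ gives $X(2,2)=u^2$ and $X(3,2)=u^2+u^4$, which agree with $Y$. By \eqref{eqn:reflect}, $\Delta(3,3)=\Delta(1,1)$. For $m\geq4$, let $q$ be the largest power of $2$ with $q\leq m$. If $n\leq q$, then $\Delta(m,n)=\Delta(m-q,n)$. If $n>q$, then $\Delta(m,n)=\Delta(2q-n,2q-m)$ by \eqref{eqn:reflect}. In both cases the sum of the arguments decreases.
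\end{proof}

\section{Periodicity}\label{sec:period}

By a period we mean a period in $m$ that is valid for all $n$. The periods in $n$ are the same, by symmetry.

\begin{theorem}\label{thm:period}
Let $d\geq1$, and let $q$ be the largest power of $2$ with $q\leq d$. If $d\in\mathcal S$, then $\det\RSK_{m,n,d}$ is identically $1$. Otherwise its least period is $q$ if $d>3$ and $d-q\in\mathcal S$, and is $2q$ in all other cases.
\end{theorem}

We use two features of Table~\ref{table:Y}. First, $\varepsilon_0=0$ in every line. So $Y$ is a series in $t^2$, and
\begin{equation}\label{eqn:even}
E(m,n,d)=0\quad\text{if $mn$ is even and $d$ is odd.}
\end{equation}
Second, the digit sum $m_j+n_j+(m-n)_j$ is congruent to the borrow into position $j$ in the subtraction $m-n$. So if $(m,n)\equiv(3,1)\pmod4$ and $k\geq1$, then
\begin{equation}\label{eqn:borrow}
\varepsilon_k=\beta_k+\beta_{k-1},\quad\text{where }\beta_j=\begin{cases}1&\text{if }(m\bmod2^j)<(n\bmod2^j),\\0&\text{otherwise.}\end{cases}
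\end{equation}

\begin{lemma}\label{lemma:sporadic}
If $d\in\{5,13,29,61\}$, then $E(m,n,d)=0$ for all $m,n$. However, $E(7,5,125)=0$ and $E(7,37,125)=1$.
\end{lemma}
\begin{proof}
Write $d=2q-3$ with $4\leq q\leq32$. By \eqref{eqn:even} we may assume $m$ and $n$ are odd. If $m\equiv n\pmod4$, the only possible term is $\binom{mn+d-1}{d-2}$. Its arguments are $1$ and $3$ modulo $4$, so it is even by Lucas's theorem.

Now let $(m,n)\equiv(3,1)\pmod4$. By \eqref{eqn:borrow}, $\varepsilon_k=0$ for $k\leq2$. Suppose that $8\leq2^k\leq q$ and that $\binom{mn+d-1}{d-2^k}$ is odd. Its arguments are $mn-4$ and $-3$ modulo $2^k$. Lucas's theorem forces $mn-4\equiv-3$ or $-1\pmod{2^k}$. Since $mn\equiv3\pmod4$, we get $mn\equiv3\pmod{2^k}$. On the other hand,
\[n(n+2)=3+(n-1)(n+3)\equiv3\pmod{32}.\]
As $2^k\leq32$, we conclude that $m\equiv n+2\pmod{2^k}$. Since $n\equiv1\pmod4$, this gives $\beta_k=\beta_{k-1}=0$, so $\varepsilon_k=0$. Thus every term of $E$ vanishes.

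Finally, \eqref{eqn:borrow} gives $Y(7,5)=0$ and $Y(7,37)=u^{64}$. Hence $E(7,37,125)=\binom{383}{61}$, which is odd because $383=256+127$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Theorem~\ref{thm:block} gives $E=0$ for $d=1$. It gives $E=\binom md\binom nd$ for $d=2,3$, and this has least period $4$. We induct on $d$. Assume $d\geq4$, and write $q=2^k$ and $f=d-q$.

Adding $q$ to $m$ flips digit $k$ of both $m$ and $m-n$, and fixes their lower digits. By \eqref{eqn:uniform}, modulo $t^{2q}$ we have
\[Y(m+q,n)\equiv Y(m,n)+\chi(n)t^q,\qquad(1+t)^{-qn}\equiv1+nt^q.\]
Extracting the coefficient of $t^d$ gives
\begin{equation}\label{eqn:difference}
E(m+q,n,d)+E(m,n,d)=nE(m,n,f)+\chi(n)\,h_f(mn).
\end{equation}
The same considerations show that $2q$ is a period, so the least period divides $2q$.

If $d$ is even, the right side of \eqref{eqn:difference} at $(m,n)=(1,2)$ is $f+1=1$. So the least period is $2q$.

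Let $d$ be odd. For even $n$, both $h_f(mn)$ and $E(m,n,f)$ vanish. Hence the right side of \eqref{eqn:difference} equals $E(m,n,f)$ for all $m,n$. By induction, $q$ is a period if and only if $f\in\mathcal S$. If $f\notin\mathcal S$, then $d\notin\mathcal S$ and we are done.

So let $f\in\mathcal S$. Then $f=2^j-3$ with $4\leq2^j\leq q$. If $2^j=q$, then $d\in\{5,13,29,61,125\}$. Lemma~\ref{lemma:sporadic} covers these values; for $d=125$ it shows that $32$ is not a period.

If $2^j\leq q/2$, then $q\geq8$, $f<q/2$ and $d\notin\mathcal S$. By \eqref{eqn:borrow}, $Y(3,q/2+1)=u^q$. Therefore
\[E(3,q/2+1,d)=[t^f](1+t)^{-3-5q/2}=[t^f](1+t)^{-3}=\binom{f+2}2=1,\]
since $f\equiv1\pmod4$. But $E(3,1,d)=0$, so $q/2$ is not a period.
\end{proof}

\begin{remark}
It is stated in \cite[Remark~7.6]{SY} that the least period for $d=4$ is $4$. This holds along the diagonal $m=n$. In each variable separately the least period is $8$: for instance, $\det\RSK_{2,1,4}=1$ and $\det\RSK_{2,5,4}=-1$.
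\end{remark}

\section{Eigenvalues}\label{sec:eigen}

\subsection{Corner quotients}
\begin{lemma}\label{lemma:corner}
For $f\in R_{m,n}$, we have $\RSK(z_{mn}f)=z_{mn}\RSK(f)$.
\end{lemma}
\begin{proof}
The extra letter $m$ is inserted last and bumps nothing. It adds a column of height one, whose minor is $z_{mn}$.
\end{proof}

Let $\sigma$ and $\pi$ have positive entries and lengths $m$ and $n$. By Lemma~\ref{lemma:corner}, $\RSK_{\sigma,\pi}$ induces an operator ${\sf C}_{\sigma,\pi}$ modulo the multiples of $z_{mn}$. We call it the \emph{corner quotient}. Then
\[p_{\sigma,\pi}(t)=p_{\sigma-\vec e_m,\pi-\vec e_n}(t)\,\det(t-{\sf C}_{\sigma,\pi}).\]
A \emph{truncation} of $(\sigma,\pi)$ is a pair obtained by repeatedly subtracting $1$ from the last entries of both vectors, discarding zeros as they appear. Thus $p_{\sigma,\pi}$ is the product of the characteristic polynomials of the corner quotients of its nonzero truncations, including $(\sigma,\pi)$ itself.

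When $m=2$, we set $z_{1j}=x_j$ and $z_{2j}=1$, which is injective on each weight space. The second row $j_1\leq\cdots\leq j_k$ of $Q$ lists the column indices of those $1$'s that bump a $2$. If the first row of $Q$ is $i_1\leq i_2\leq\cdots$, then
\begin{equation}\label{eqn:tworow}
[P|Q]=\prod_{c\leq k}(x_{i_c}-x_{j_c})\prod_{k<c\leq\sigma_1}x_{i_c}.
\end{equation}
Passing to the corner quotient means taking the coefficient of $x_n^{\pi_n}$. So ${\sf C}_{\sigma,\pi}$ acts on the span of the monomials of degree $\sigma_1-\pi_n$ that divide $x_1^{\pi_1}\cdots x_{n-1}^{\pi_{n-1}}$.

For $s\geq1$ and $\epsilon=\pm1$, define an operator $L_s^\epsilon$ on polynomials in $x$ of degree at most $s$ by
\[x^k\mapsto-x(1-x)^k\quad(k<s),\qquad x^s\mapsto\epsilon(1-x)^s.\]

\begin{lemma}\label{lemma:L}
The corner quotients of $((s+1,s),(s,s,1))$ and $((s+1,s+1),(s,s+1,1))$ are $L_s^{+}$ and $L_s^{-}$, respectively.
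\end{lemma}
\begin{proof}
The monomial $x_1^{s-k}x_2^kx_3$ has insertion word $1^{s-k}2^k\,1^k2^{\pi_2-k}\,1$. All $k$ of the $1$'s from column $2$ bump. The last $1$ bumps if and only if $k<\pi_2$. By \eqref{eqn:tworow}, the image for $k<s$ is $(x_1-x_2)^k(x_1-x_3)x_1^{s-k-1}x_2$. For $k=s$ it is $(x_1-x_2)^sx_3$ if $\pi_2=s$, and $(x_1-x_2)^s(x_2-x_3)$ if $\pi_2=s+1$. Take the coefficient of $x_3$, and set $x_1=1$ and $x_2=x$.
\end{proof}

\subsection{Solvability by radicals}
\begin{theorem}\label{thm:radicals}
Let $2\leq m\leq n$. The characteristic polynomial of $\RSK_{m,n,d}$ is solvable by radicals if and only if $d\leq3$, or $m=2$ and one of the following holds: $n=2$; $n=3$ and $d\leq8$; $n=4$ and $d\leq5$; $d=4$.
\end{theorem}
\begin{proof}
We claim that in the listed cases every corner quotient has size at most $4$, which gives solvability. For $d\leq3$, the only block of size greater than $4$ is that of $(111,111)$, and its corner quotient has size $4$.

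For $m=2$, we must count the divisors of a given degree of a monomial. That monomial has at most $n-1$ variables and degree at most $d-1$. There is at most one such divisor if $n=2$, and there are at most three if $d=4$. There are at most four for two variables and degree at most $7$, and also for three variables and degree at most $4$. This proves the claim.

For the converse, Proposition~\ref{prop:SY}(VI) handles $m\geq3$. By Lemma~\ref{lemma:corner} and Proposition~\ref{prop:SY}(I), an eigenvalue of $\RSK_{2,n,d}$ persists when $n$ or $d$ increases. So it suffices to treat $(n,d)=(3,9)$, $(4,6)$ and $(5,5)$. In each case we find a quintic factor that is irreducible modulo $2$ and whose Galois group contains a transposition. The group is then $\mathfrak S_5$, which is not solvable.

\emph{Case $(3,9)$.} By Lemma~\ref{lemma:L}, the corner quotient of $(54,441)$ is $L_4^+$. Its characteristic polynomial is
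\[t^5+t^4+t^3+2t^2-t-1.\]
The values at $-2,-1,0,1$ alternate in sign, and the squares of the roots sum to $-1$. So exactly two roots are non-real, and complex conjugation is a transposition.

\emph{Case $(4,6)$.} By \eqref{eqn:tworow}, the corner quotient of $(42,2211)$ is
\begin{align*}
x_1^2x_2&\mapsto-x_1x_2^2,&x_1x_2x_3&\mapsto(x_1-x_2)(x_1-x_3)x_2,\\
x_1x_2^2&\mapsto-(x_1-x_2)x_2x_3,&x_2^2x_3&\mapsto(x_1-x_2)^2x_3,\\
x_1^2x_3&\mapsto-(x_1-x_3)x_2^2.
\end{align*}
Its characteristic polynomial is
\[t^5-t^3-2t^2+1.\]
The values at $-1,0,1,2$ alternate in sign, and the derivative $t(5t^3-3t-4)$ has only two real zeros. Again exactly two roots are non-real.

\emph{Case $(5,5)$.} The corner quotient of $(32,11111)$ is
\begin{align*}
x_1x_2&\mapsto-x_2x_3,&x_2x_3&\mapsto-(x_1-x_2)x_4,\\
x_1x_3&\mapsto-(x_1-x_3)x_4,&x_2x_4&\mapsto(x_1-x_2)(x_3-x_4),\\
x_1x_4&\mapsto-(x_1-x_4)x_3,&x_3x_4&\mapsto(x_1-x_3)(x_2-x_4).
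\end{align*}
Its characteristic polynomial is
\[(t-1)(t^5-t^4+t^3-t^2+1).\]
Modulo $5$, the quintic factors into irreducibles as $(t^2-t+2)(t^3-t+3)$. So the Galois group has an element of cycle type $(3,2)$, whose cube is a transposition.
\end{proof}

\section{Diagonalizability}\label{sec:diag}

We first produce irrational eigenvalues in the family of Lemma~\ref{lemma:L}, and then spread them by truncation.

\begin{lemma}\label{lemma:Lirr}
For $s\geq1$ and $\epsilon=\pm1$, the operator $L_s^\epsilon$ has an eigenvalue other than $\pm1$.
\end{lemma}
\begin{proof}
Let $f_s$ denote the coefficient of $x^s$ in $f$. Then
\[L_s^\epsilon f=-xf(1-x)+f_s\,(x+\epsilon)(1-x)^s.\]
Suppose $L_s^\epsilon f=-\epsilon f$. Let $\zeta$ be a primitive sixth root of unity, so that $1-\zeta=\zeta^{-1}$. Add the equation at $x=\zeta$ to $\epsilon\zeta$ times the equation at $x=\zeta^{-1}$. The values of $f$ cancel, leaving
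\[f_s\,(\zeta+\epsilon)(\zeta^s+\zeta^{-s})=0.\]
Hence $f_s=0$. Then $\epsilon f=xf(1-x)$, which forces $f=0$ by degree. So $-\epsilon$ is not an eigenvalue.

The trace is $\sum_{k<s}(-1)^kk+\epsilon(-1)^s$. Its absolute value is at most $s/2+1<s+1$. So the $s+1$ eigenvalues cannot all equal $\epsilon$.
\end{proof}

\begin{proposition}\label{prop:irrational}
Let $\sigma$ and $\pi$ have positive entries and lengths at least $2$. If $\sigma_1>\pi_1$ and $\sigma_1+\sigma_2>\pi_1+\pi_2$, then $\RSK_{\sigma,\pi}$ has an irrational eigenvalue. In particular, this holds for every non-triangular reduced pair with $\ell(\sigma)=2$.
\end{proposition}
\begin{proof}
It suffices to find an irrational eigenvalue in a truncation. We divide by variables using Proposition~\ref{prop:SY}(II).

Suppose $\sigma_1\geq\pi_1+\pi_2$. The truncation of degree $\sigma_1+1$ is $((\sigma_1,1),\rho)$, where $k=\ell(\rho)\geq3$. Dividing by the $z_{1j}$ reduces it to $((k-1,1),1^k)$. Now apply Proposition~\ref{prop:SY}(IV).

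Otherwise, truncate to $((\sigma_1,c),(\pi_1,\pi_2,1))$, where $c=\pi_1+\pi_2+1-\sigma_1$. Note that $2\leq c\leq\pi_2$. If $\pi_2<\sigma_1$, then $c\leq\pi_1$ as well. Dividing by $z_{11}$ and $z_{12}$ then leads to $((c+1,c),(c,c,1))$. If $\pi_2\geq\sigma_1$, divide by $z_{22}$ until $\pi_2=\sigma_1$, and then by $z_{12}$. This leads to $((s+1,s+1),(s,s+1,1))$ with $s=\pi_1$. In both cases Lemmas~\ref{lemma:L} and~\ref{lemma:Lirr} give an eigenvalue other than $\pm1$. It is irrational by Proposition~\ref{prop:SY}(III).

Finally, let $(\sigma,\pi)$ be reduced with $\ell(\sigma)=2$. Then $\pi_j\leq\min\{\sigma_1,\sigma_2\}$ for all $j$. If $\ell(\pi)=2$, this forces all four entries to be equal. So a non-triangular pair has $\pi_1<\sigma_1$ and $\ell(\pi)\geq3$, and both hypotheses hold.
\end{proof}

\begin{theorem}\label{thm:rational}
For a nonzero reduced pair $(\sigma,\pi)$, the following are equivalent:
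\begin{itemize}
\item[(I)] $\RSK_{\sigma,\pi}$ is diagonalizable over $\QQ$;
\item[(II)] $\RSK_{\sigma,\pi}$ squares to the identity;
\item[(III)] $(\sigma,\pi)$ is triangular.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:SY}(III) shows that (I) and (II) are equivalent, and Proposition~\ref{prop:SY}(V) shows that (III) implies (II). A nonzero reduced pair has $\ell(\sigma)\geq2$. If $\ell(\sigma)=2$, then (I) implies (III) by Proposition~\ref{prop:irrational}. It remains to show that (II) fails when $\ell(\sigma),\ell(\pi)\geq3$.

Let $z^{\alpha^0}\in R_{\sigma,\pi}$ be the monomial whose tableaux have a single row. Its insertion word is weakly increasing. So it is not divisible by any $z_{ij'}z_{i'j}$ with $i<i'$ and $j<j'$.

Let $\phi$ be evaluation at $z_{ij}=1$ for all $i,j$. As noted in \cite[Section~2.3]{SY}, $\phi$ kills every bitableau with more than one row. Hence $\phi(\RSK f)$ is the coefficient of $z^{\alpha^0}$ in $f$. If (II) holds, taking $f=\RSK(z^\alpha)$ shows that $z^{\alpha^0}$ has coefficient $1$ in every standard bitableau of weight $(\sigma,\pi)$.

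For any $i,j\geq2$, there is such a bitableau of shape $(d-1,1)$ whose second rows contain $i$ and $j$. It equals $z_{11}z_{ij}-z_{1j}z_{i1}$ times a monomial. Since $z_{1j}z_{i1}$ does not divide $z^{\alpha^0}$, the variable $z_{ij}$ does. Taking $(i,j)=(2,3)$ and $(3,2)$ shows that $z_{23}z_{32}$ divides $z^{\alpha^0}$, a contradiction.
\end{proof}

\end{document}
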